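\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{\bf Liquid-vapour coexistence without attraction in a hard-core lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study identical particles on $\Z^d$, $d\ge2$, whose only interaction is a translation invariant exclusion rule of finite range. For a suitable rule, which can be taken to be the non-overlap of the translates of one finite tile, we prove that there is a first order transition with no breaking of symmetry. At the transition there are exactly two periodic phases. Both are translation invariant and have exponentially decaying correlations, and their densities differ. The same holds if the exclusion is replaced by a large finite repulsion. The proof combines renewal estimates on the rows of the lattice with Pirogov-Sinai theory.
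\end{abstract}

\tableofcontents

\section{Introduction}

In the usual picture of a simple substance, repulsion causes freezing and attraction causes condensation. By condensation, or liquid-vapour coexistence, we mean the coexistence of two homogeneous fluids with the same symmetries and different densities.

The rigorous results follow this division. Condensation is known for attractive lattice gases \cite{LY52} and for continuum models with an attraction of long range \cite{LMP99}. Two fluids can also coexist in hard-core {\it mixtures} \cite{LG71,Ru71,FL92}, where one species mediates an attraction between the particles of the other. For hard lattice particles of a single kind, the transitions that have been established lead to sublattice \cite{Do68,JL18}, columnar \cite{HP22} or orientational \cite{DG13} order. If the exclusion graph is a bipartite lattice, non-uniqueness is even equivalent to sublattice order \cite{BS94}. The first order transition recently found in \cite{DST26} takes place on biregular trees, which have two kinds of sites.

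Can identical particles, with no internal degrees of freedom and a non-negative pair potential, condense? The common view is that an attraction is needed, see for instance \cite{OVB68,PC22} for lattice gases. The indications to the contrary that we know of use potentials that depend on the density \cite{DR98}, rest on approximate theories \cite{RS03}, or concern metastable states in simulations \cite{LTEG19}. In this paper we prove that the answer is yes, on $\Z^d$ for every $d\ge 2$, and that exclusion alone suffices.

\medskip

{\it The model.} A finite symmetric set $S\subset\Z^d\setminus\{0\}$ is given, and two particles may not occupy sites whose difference is in $S$. This is the hard-core model on a Cayley graph of $\Z^d$. Call {\it rows} the lines parallel to the first axis. In our simplest example, particles in different rows exclude each other only if they are nearest neighbours. Within a row, all distances up to a range $R$ are excluded, except
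\[
p,\ 2p,\ 3p,\dots\qquad\text{and}\qquad 2q,\ 3q,\ 4q,\dots,
\]
where $p,q$ are large coprime integers with $q<p<2q$, and $p\ll R\ll p^2$. The mechanism of the transition is as follows.

\begin{itemize}
\item A row consists of long chains. A chain of type $A$ lives on a coset of $p\Z$, and a chain of type $B$ on a coset of $q\Z$. Type $B$ has more available sites and is favoured at low activity. Type $A$ can be packed more tightly and is favoured at high activity.
\item A chain ends at a gap longer than $R$, after which the coset is chosen afresh. Such gaps are rare, but they prevent a row from being periodic.
\item Two chains of the same type in neighbouring rows can collide only if their cosets agree. This has probability of order $1/p$, however long the chains are, so the rows do not lock to each other.
\item Two chains of different types have common sites whatever their cosets, because $p$ and $q$ are coprime. They cannot run side by side for long.
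\end{itemize}

The repulsion thus forces neighbouring rows to agree on their type and leaves their positions disordered.

\medskip

\noindent{\bf Main result} {\it (informal statement)}: For large $q$ and suitable $p$ and $R$, there is an activity at which the model has exactly two periodic phases. They are invariant under all lattice symmetries of the interaction, their correlations decay exponentially, and the ratio of their densities is about $1.26$. This remains true for a large finite repulsion, and for a gas of non-overlapping translates of a single tile.

\medskip

To our knowledge, this is the first proof of liquid-vapour coexistence for identical structureless particles with a purely repulsive pair interaction. The new ingredients are the exclusion rule and the estimates of Section \ref{sec:blocks}. Other ideas are borrowed. Cutting an anisotropic hard-core system into blocks labelled by the local phase is done in \cite{DG13}. One-dimensional rows are used as a reference system in \cite{JLi18}, and the coexistence of phases with positive entropy is treated in \cite{BKL85}. The analysis of the contour model is the Pirogov-Sinai theory \cite{PS75} with truncated weights, as in \cite{Za84,BI89,LMP99}; we give the arguments that we need.

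Our interaction is designed for the purpose. It is anisotropic, and the tile is not connected. We prove nothing about convex particles or about the continuum.

\section{The model and main results}

Let $d\ge2$, and let $S=-S$ be a finite subset of $\Z^d\setminus\{0\}$. A configuration is a set $\omega\subset\Z^d$ of particles. Two particles $x,y$ are in {\it conflict} if $x-y\in S$. Let $z>0$ and $\beta\in(0,\infty]$. A {\it Gibbs measure} is a probability measure whose conditional law in any finite set $V$, given the outside, is proportional to
\[
z^{|\omega\cap V|}\,e^{-\beta n_V(\omega)},
\]
where $n_V$ counts the conflicting pairs with at least one member in $V$. With the convention $\infty\cdot0=0$, the hard-core model is the case $\beta=\infty$. A measure is {\it periodic} if it is invariant under a subgroup of $\Z^d$ of finite index.

Let $q$ be a large prime and $p=\lfloor q\log_23\rfloor$. Since $q<p<2q$, these numbers are coprime. Fix a multiple $R$ of $8$ such that $|R-p\log^2p|\le2p$ and $[R-p/10,R]$ contains no multiple of $p$ or $q$. This is possible because at most one multiple of $p$ lies between consecutive multiples of $q$. Set
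\[
D_A=\{p,2p,\dots\}\cap[1,R],\qquad D_B=\{2q,3q,\dots\}\cap[1,R],\qquad D=D_A\cup D_B .
\]
Intervals of sites are intervals of integers. For $u\in\Z^{d-1}$ let $S_u=\{j\in\Z:(j,u)\in S\}$.

\begin{definition}[Two-period sets]\label{def:S}
$S$ is a {\it two-period set} if
\begin{itemize}
\item $S_0=\pm([1,R]\setminus D)$;
\item whenever $u\ne0$ and $S_u\neq\emptyset$, we have $|u|_\infty=1$, $\ 0\in S_u\subset[-R,R]$ and $|S_u|\le p^{3/4}$;
\item $S_u\ne\emptyset$ for every coordinate unit vector $u$.
\end{itemize}
\end{definition}

The example of the introduction is a two-period set.

\begin{theorem}[Liquid-vapour coexistence]\label{thm:main}
For every $d\ge2$ and every sufficiently large prime $q$ there is $\beta_0<\infty$ with the following property. For every two-period set $S$ and every $\beta\in[\beta_0,\infty]$, there are an activity $z_c$ and two Gibbs measures $\mu_A,\mu_B$ at $(z_c,\beta)$ such that:
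\begin{enumerate}
\item $\mu_A$ and $\mu_B$ are invariant under all translations, and under all linear automorphisms of $\Z^d$ that preserve $S$.
\item Their densities satisfy
\begin{equation}\label{eq:dens}
\Big|p\rho_A-\frac23\Big|\le\frac1{100},\qquad \Big|p\rho_B-\frac{\log_23}3\Big|\le\frac1{100}.
\end{equation}
In particular $\rho_A>\rho_B$, and the pressure is not differentiable at $z_c$.
\item There is $m>0$ such that, for $a\in\{A,B\}$ and all local functions $F,F'$,
\[
|\mu_a(F\cdot\tau_xF')-\mu_a(F)\mu_a(F')|\le C_{F,F'}\,e^{-m|x|},
\]
where $\tau_x$ is the translation by $x\in\Z^d$.
\item Every periodic Gibbs measure at $(z_c,\beta)$ is a convex combination of $\mu_A$ and $\mu_B$.
\end{enumerate}
Moreover $z_c\to2$ as $q\to\infty$.
\end{theorem}

Two translates $x+T$ and $y+T$ of a set $T$ overlap if and only if $x-y\in T-T$. By the next lemma, the theorem applies to a gas of identical rigid bodies.

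\begin{lemma}[A single tile]\label{lem:tile}
For large $q$ there is a finite set $T\subset\Z^d$ such that $(T-T)\setminus\{0\}$ is a two-period set.
\end{lemma}

\noindent{\bf Remark}: For $\beta<\infty$ the model is an Ising model in a uniform field, all of whose couplings are antiferromagnetic. The theorem shows that such a model can have a jump of the magnetization between two uniform phases with exponential clustering, as a ferromagnet does.

\subsection{Strategy of the proof}

1. We cut the rows into blocks that are longer than a typical chain by a large constant factor. The transfer matrix across a block of pure type is then almost of rank one. We show that a conflict between neighbouring blocks of the same type, or any disagreement of types, has small weight (Section \ref{sec:blocks}).

\medskip

\noindent 2. We expand around the rank one terms. This gives a model of non-interacting contours with small weights (Section \ref{sec:contours}).

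\medskip

\noindent 3. We choose the activity so that the two types have the same free energy, and obtain a convergent cluster expansion for both (Section \ref{sec:cluster}).

\medskip

\noindent 4. The resulting states are at first only known to be invariant under translations by whole blocks. By carrying a weak additional interaction through the construction, we classify all periodic states. Full translation invariance follows (Section \ref{sec:phases}).

\section{Regular blocks and bad blocks}\label{sec:blocks}

The construction depends on a large constant $M\ge1$, chosen in Lemma \ref{lem:peierls}. The letters $C,c$ denote positive constants that depend only on $d$, and $C_M$ may also depend on $M$. The notation $o(1)$ refers to $q\to\infty$ at fixed $M$, uniformly in all other variables. A quantity is {\it negligible} if it is $O(p^{-k})$ for every $k$.

\subsection{Two renewal processes}

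A {\it gap} is the distance between consecutive particles of a row. It is {\it long} if it exceeds $R$, {\it short} otherwise, and {\it of type $a$} if it belongs to $D_a$. Since $R<pq$, the sets $D_A$ and $D_B$ are disjoint, and the sum of an element of $D_A$ and an element of $D_B$ is divisible neither by $p$ nor by $q$. Hence:

\begin{itemize}
\item[$(*)$] If three consecutive particles lie within distance $R$ and are not in conflict, their two gaps have the same type.
\end{itemize}

A configuration in an interval is {\it $a$-regular} if each of its gaps is long or of type $a$. Such a configuration has no conflicts. Every allowed gap is at least $p$. We write $P_A=p$ and $P_B=q$.

Define $f_a(z)>0$ by requiring that
\[
\nu_a(g)=z\,e^{-f_ag}\,\one(g\in D_a\text{ or }g>R)
\]
be a probability distribution, and let $m_a$ be its mean. Differentiation gives $zf_a'(z)=1/m_a$. Let $y>1$ solve $y^2-y=z$. Summing geometric series, we find, uniformly in $z\in[1,3]$,
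\[
pf_A\to\log(1+z),\qquad qf_B\to\log y,\qquad \frac{p}{m_A}\to\frac z{1+z},\qquad\frac q{m_B}\to\frac{y-1}{2y-1}.
\]
At $z=2$ we have $y=2$. There both $pf_A$ and $pf_B$ tend to $\log3$, while
\begin{equation}\label{eq:means}
\frac p{m_A}\to\frac23,\qquad \frac p{m_B}\to\frac{\log_23}3=0.528\ldots
\end{equation}
So there is $z_0=2+o(1)$ with $f_A(z_0)=f_B(z_0)=:f$, and $pf\to\log3$. Put
\[
\xi=e^{fR},\qquad \ell=\lceil M\xi\rceil,\qquad I=[z_0-p/\ell,\,z_0+p/\ell],\qquad \lambda_a=e^{(f_a(z)-f)\ell}.
\]
The length $\xi$ is that of a typical chain. Since $fR$ is of order $\log^2p$, every negative power of $\xi$ is negligible.

From now on $z\in I$. By \eqref{eq:means} and the formula for $f_a'$,
\begin{equation}\label{eq:lambda}
|\log\lambda_a|\le1\ \text{ on } I,\qquad \pm\log(\lambda_A/\lambda_B)\ge\tfrac1{20}\ \text{ at }z=z_0\pm p/\ell .
\end{equation}
Directly from the definition of $\nu_a$,
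\begin{equation}\label{eq:tails}
\nu_a(g>R)\le Cp/\xi,\qquad c\le e^{f_ai}\,\nu_a(g>i)\le C\quad(0\le i\le R/2).
\end{equation}
The {\it $a$-process} is the renewal process with gap law $\nu_a$. We denote by $\bar\nu_a$ the law $\nu_a$ conditioned on $D_a$.

\begin{lemma}[Hitting probabilities]\label{lem:hit}
Start with a particle at $0$.
\begin{enumerate}
\item The renewal process with gap law $\bar\nu_a$ occupies $kP_a$ with probability at least $c$, for every $k\ge2$.
\item The $a$-process occupies $n$ with probability at least $c/p$, for every $n\in[\xi,2\xi]$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:hit}.} Write $P=P_a$, and let $h_k$ be the probability in item 1. The law $\bar\nu_a$ is a truncated geometric law. So, for $j\ge2$, a gap that is at least $jP$ equals $jP$ with conditional probability at least $1-e^{-f_aP}\ge c$. If $(k-1)P$ is empty, this applies to the gap that covers it. Therefore $h_{k-1}+h_k\ge c$ for $k\ge1$. Item 1 follows from $h_2\ge\bar\nu_a(2P)$ and
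\[
h_k\ge h_{k-2}\,\bar\nu_a(2P)+h_{k-3}\,\bar\nu_a(3P),\qquad k\ge3.
\]

For $2\le k\le2\xi/P$, the $a$-process reaches $kP$ by short gaps alone with probability at least $(1-Cp/\xi)^kh_k\ge c$. Given $2\le k\le\xi/(2P)$, choose $k'$ so that $g=n-kP-k'P\in(R,R+P]$. Then $2\le k'\le2\xi/P$ and $\nu_a(g)\ge c/\xi$. So with probability at least $c/\xi$ the process reaches $n$ with exactly one long gap, which starts at $kP$. Summing over $k$ gives item 2. \qed

\subsection{Transfer matrices}

Consider the {\it block} $[1,\ell]$ of a row. Its {\it content} $\eta$ is the configuration in it. Its {\it incoming window} $s$ is the configuration in $[1-R,0]$, and its {\it outgoing window} $s'$ is the configuration in $[\ell-R+1,\ell]$. We regard both windows as elements of $\{0,1\}^R$.

Let $G_a$ be the set of $a$-regular windows with at least two particles in their last $R/2$ sites. The sets $G_A$ and $G_B$ are disjoint.

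\begin{definition}[Labels]
The {\it label} $\sigma(s,\eta)$ is $a\in\{A,B\}$ if $s,s'\in G_a$ and $s\cup\eta$ is $a$-regular. Otherwise the label is $*$, and the block is {\it bad}.
\end{definition}

The weight of the block is
\[
w(s,\eta)=z^{|\eta|}e^{-f\ell}e^{-\beta n},
\]
where $n$ counts the conflicting pairs in $s\cup\eta$ with at least one member in $\eta$. For two blocks $[1,\ell]$ in rows that differ by $u\ne 0$, with $S_u\ne\emptyset$, let $v=e^{-\beta n'}$. Here $n'$ counts the conflicting pairs with one member in each row whose larger first coordinate is in $[1,\ell]$. Thus $v$ depends only on the two contents and the two incoming windows.

We define matrices by summing over contents at fixed incoming and outgoing windows. For one row,
\[
K=\sum w,\qquad K_a=\sum w\,\one(\sigma=a).
\]
For two rows,
\[
X_a=\sum w_1w_2\,(1-v)\,\one(\sigma_1=\sigma_2=a),\qquad
Y=\sum w_1w_2\,v\,\big(1-\one(\sigma_1=\sigma_2\ne*)\big).
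\]
Let $H(s)=1$ on $G_A\cup G_B$ and $H(s)=p^2$ elsewhere. Extend $H$ multiplicatively to tuples of windows, with the value $1$ on the empty tuple. For a matrix $J$ indexed by such tuples, put
\[
\|J\|=\max_s\sum_{s'}|J(s,s')|\,\frac{H(s')}{H(s)} .
\]
This covers row and column vectors as well. The norm is submultiplicative, and $\|J\otimes J'\|=\|J\|\,\|J'\|$.

\begin{lemma}[Regular blocks]\label{lem:regular}
There are non-negative column vectors $r_a$ and row vectors $\varphi_a$, supported on $G_a$ and continuous in $z$, such that $\varphi_ar_b=\delta_{ab}$ and $\|r_a\|,\|\varphi_a\|,\|K_a\|,\|X_a\|\le C$. Moreover, with $E_a=K_a-\lambda_ar_a\varphi_a$,
\begin{equation}\label{eq:regular}
\|E_a\|\le Ce^{-cM}+o(1),\qquad \|(\varphi_a\otimes\mathrm{id})X_a\|=o(1).
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:regular}.} The {\it age} at a site is the distance back to the last particle at or before it. Since $\nu_a$ is geometric beyond $R$, the window of the $a$-process is a Markov chain as it slides along the row. Let $\mathbb P_s$ be the law of the process started from the window $s$, and let $\pi_a$ be the law of the window in the stationary process. In the stationary process a given interval of length $R/4$ is empty with negligible probability, so $\pi_a(G_a)=1-o(1)$.

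For $s\in G_a$, with age $i$ at its last site, put
\[
r_a(s)=e^{f_ai}\,\nu_a(g>i),\qquad \varphi_a(s)=\frac{\pi_a(s)}{\pi_a(G_a)\,r_a(s)} .
\]
By \eqref{eq:tails}, $c\le r_a\le C$ on $G_a$. If $\sigma(s,\eta)=a$, multiplying the probabilities of the gaps gives
\begin{equation}\label{eq:doob}
w(s,\eta)=\lambda_a\,\frac{r_a(s)}{r_a(s')}\,\mathbb P_s(\eta).
\end{equation}
This proves everything except \eqref{eq:regular}.

\medskip

{\it Mixing.} Let $n_0=\lceil3\xi/2\rceil$. From any state of the chain, a particle occurs in $[1,2R]$ with probability at least $1/2$. By Lemma \ref{lem:hit}, each site $n\in(n_0-p,n_0]$ is then occupied with probability at least $c/p$. These $p$ events are disjoint. Given one of them, the law of the window $(n_0,n_0+R]$ does not depend on the initial state. So the transition probabilities over a distance $n_0+R\le2\xi$ have a common part of mass $c$. By iteration, the law of $s'$ under $\mathbb P_s$ is within $Ce^{-cM}$ of $\pi_a$ in total variation. With \eqref{eq:doob}, this bounds $E_a$.

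\medskip

{\it Conflicts.} By \eqref{eq:doob}, it suffices to show that $n'>0$ has probability $o(1)$ for two independent $a$-processes, where the first is stationary and the second starts from a window in $G_a$. Write $P=P_a$. Let $\alpha_1(n),\alpha_2(n)$ be the two ages at $n$, and let $\chi(n)=\alpha_1(n)-\alpha_2(n)$ modulo $P$.

Suppose that a particle at $n\in[1,\ell]$ conflicts with a particle at $n-j$ in the other row, $j\ge0$. Since $j\le R$, the age of the other row at $n$ is congruent to $j$. Hence $\chi(n)\in\pm S_u$ modulo $P$, a set of at most $2p^{3/4}$ residues.

Fix a residue. The function $\chi$ changes only where a long gap ends. If it takes the given value in $[0,\ell]$, it does so in one of three ways.
\begin{itemize}
\item At $n=0$. The stationary age has the non-increasing distribution $\nu_a(g>i)/m_a$. So $\alpha_1(n)$ lies in a given class modulo $P$ with probability at most $1/P+1/m_a\le C/p$.
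\item At the end of a long gap of the second row. The expected number of these sites is at most $1+(\ell/p+1)Cp/\xi\le CM$. By independence and the previous bound, the probability is at most $CM/p$.
\item At the end of a long gap of the first row. There $\alpha_1=0$, so $\alpha_2$ must lie in a given class, which happens at no more than $C\ell/p$ sites. Each of them ends a long gap of the first row with probability $\nu_a(g>R)/m_a\le C/\xi$. The total is again at most $CM/p$.
\end{itemize}
So a conflict has probability at most $CMp^{-1/4}$. \qed

\begin{lemma}[Bad blocks and bad pairs]\label{lem:bad}
There is $\beta_0=\beta_0(d,M,q)<\infty$ such that, for $\beta\in[\beta_0,\infty]$,
\[
\|K\|\le C_M,\qquad \|Y\|=o(1).
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:bad}.} For given $M$ and $q$ there are finitely many sets $S$, and the matrices are finite and continuous in $(z,e^{-\beta})$. So we may take $\beta=\infty$, and then only contents without conflicts contribute. The idea is to dominate an unrestricted row by a process that rarely changes type.

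\medskip

{\it A dominating process.} An {\it ordinary step of type $a$} is a gap in $D_a$. A {\it junction} is a step consisting either of one long gap, or of two successive short gaps of different types with sum larger than $R$. We call the second kind {\it mixed}.

Let $\hat f=f+\theta/\xi$, with $\theta\ge1$. Give a step the weight $\prod ze^{-\hat fg}$, the product being over its gaps. The total weights are at most
\begin{equation}\label{eq:steps}
e^{-(\theta-1)p/\xi},\qquad Cp/\xi,\qquad C(\log^2p)/\xi
\end{equation}
for the ordinary steps of a given type, the long gaps, and the mixed junctions, respectively. The first bound uses $|f_a-f|\le1/\xi$ and $g\ge p$. The constants do not depend on $\theta$. Also, the steps of length at least $x$ have total weight at most $Cpe^{-fx}$.

Fix $\theta$ to be a large constant, so that the first number in \eqref{eq:steps}, plus twice the other two, is at most $1$. We can then define a process $Q_{j,a}$ as follows. It starts with a particle at $j$ and with current type $a$. At each stage it makes an ordinary step of the current type, or makes a junction and adopts either type, each choice having the weight of the step as its probability. With the remaining probability it is killed. Let $Q_{j,a}(\eta)$ be the probability that it passes beyond $\ell$ and leaves the content $\eta$.

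Let $\eta\neq\emptyset$ have no conflicts, and let $j$ be its first particle. Let $a$ be the type of its first gap if this is short, and let $a$ be arbitrary otherwise. We claim that
\begin{equation}\label{eq:dom}
z^{|\eta|}e^{-f\ell}\le C_M\,e^{-fj}\,Q_{j,a}(\eta).
\end{equation}
Indeed, read the gaps from left to right, grouping a short gap with its successor when the latter is short and of the other type. By $(*)$, this is a sequence of steps of the process. Let $\ell-i$ be the last particle. There is an ordinary step or a long gap of length in $(i,i+2q+1]$, and it has weight at least $ce^{-\hat fi}$. Hence $Q_{j,a}(\eta)\ge c\,z^{|\eta|-1}e^{-\hat f(\ell-j)}$. This gives \eqref{eq:dom}, because $(\hat f-f)\ell\le2\theta M$.

\medskip

{\it The ends of the block.} Call $\eta$ {\it exceptional} if it has fewer than two particles in its first $R/4$ sites, or fewer than two in its last $R/2$ sites. Then one of four fixed intervals of length $R/8$ is empty. So $\eta$ is empty, or $j>R/8$, or a step jumps over that interval. The last event has probability at most $\sum_{x\ge R/8}Cpe^{-fx}$. By \eqref{eq:dom}, the exceptional contents have negligible total weight, even after multiplication by $H(s')\le p^2$. We discard them. For the others, $(*)$ gives $s'\in G_A\cup G_B$, so $H(s')=1$.

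If $s\notin G_A\cup G_B$, summing \eqref{eq:dom} over all $j$ shows that $\sum_\eta w(s,\eta)/H(s)\le C_M/p$.

If $s\in G_a$ and $w(s,\eta)>0$, the last two particles of $s$ and the first two of $\eta$ lie within distance $R$. By $(*)$, their three gaps are of type $a$. So $j$ lies in a fixed class modulo $P_a$, and the sum of $e^{-fj}$ over such $j$ is at most $C$. Thus $w(s,\cdot)$ is bounded by $C_M$ times a mixture of the laws $Q_{j,a}$, $j\le R/4$.

This proves the bound on $K$. It also proves the bound on $Y$ when one of the incoming windows is outside $G_A\cup G_B$.

\medskip

{\it Two rows.} Let the incoming windows be in $G_a$ and $G_{a'}$, and consider independent processes $Q_{j,a}$ and $Q_{j',a'}$ with $j,j'\le R/4$. If no mixed junction occurs and both have one and the same type throughout the block, then both labels equal this type, and there is no contribution to $Y$. Also $v=0$ if some coordinate in $[1,\ell]$ is occupied in both rows, since $0\in S_u$. We show that the remaining paths that pass beyond $\ell$ have probability $o(1)$.

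Let $L=p^4$. At most $x/p+1$ steps of a row start in an interval of length $x$. By \eqref{eq:steps}, the following hold for the junctions that start in the block, outside an event of probability $o(1)$.
\begin{itemize}
\item None is mixed. The expected number of exceptions is at most $CM(\log^2p)/p$.
\item Each has length less than $L$. The expected number of exceptions is at most $C\ell pe^{-fL}$.
\item Their starting points, in the two rows together, are at distance more than $3L$ from each other and from the ends of the block. The expected number of exceptions is at most $CML/\xi$.
\end{itemize}
Suppose that these hold and that the types are not all equal. Then the block contains an interval of length $L$, lying after $j$ and $j'$, which is met by no junction and on which the two rows have different types. If $a\ne a'$, take $(L,2L]$. Otherwise take $(n+L,n+2L]$, where $n$ is the start of the first junction that changes a type.

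Fix an interval of length $L$. We bound the probability that it has this property and contains no coordinate occupied in both rows. Condition on the two paths up to their first particles in the interval, which lie within distance $R$ of its left end. An ordinary step $g$ of type $b$ has probability at most $\bar\nu_b(g)$. So we may replace the rest of the paths by independent renewal processes with laws $\bar\nu_A$ and $\bar\nu_B$.

These live on a coset of $p\Z$ and a coset of $q\Z$, which meet once every $pq$ sites. Stop both processes at their first particles at or after one meeting point. They overshoot by at most $R\le pq-2p$. By Lemma \ref{lem:hit}, both occupy the next meeting point with conditional probability at least $c$. The probability in question is therefore at most $(1-c)^{L/(pq)-3}\le e^{-cp^2}$. There are at most $\ell\le C_Me^{C\log^2p}$ intervals, so the sum over them is $o(1)$. \qed

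\section{The contour theory}\label{sec:contours}

Index the blocks by $x=(x_1,u)\in\Z^d$, the block $x$ being $\{(x_1\ell+j,u):1\le j\le\ell\}$. Two distinct blocks $(x_1,u)$ and $(x_1,u')$ form a {\it bond} if $S_{u'-u}\ne\emptyset$. Blocks at $\ell^\infty$-distance $1$ in the index lattice are {\it $*$-adjacent}. The word ``connected'' without a star refers to nearest neighbours. Bonded blocks are $*$-adjacent, and nearest neighbours in the directions $2,\dots,d$ are bonded.

For use in Section \ref{sec:phases} we add a weak interaction. Let $\Phi$ be any real function of the contents in a box $U$ of blocks, and let $\Phi_x$ be its translate by $x$ blocks. The perturbed model has the additional weight $\prod_xe^{t\Phi_x}$. The original model is the case $t=0$.

\subsection{Excited blocks and contours}

For a finite set $\Lambda$ of blocks and $a\in\{A,B\}$, let
\begin{equation}\label{eq:Z}
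Z_a(\Lambda)=\sum\ \prod_{x\in\Lambda}w(s_x,\eta_x)\prod_{\text{bonds in }\Lambda}v\prod_{x:\,U+x\subset\Lambda}e^{t\Phi_x}\ \times\ (\text{boundary factors}).
\end{equation}
The sum is over the contents $\eta_x$, $x\in\Lambda$, and over the windows $s_x$ with $x-e_1\notin\Lambda$. For the other blocks, $s_x=s'_{x-e_1}$. A block $x\in\Lambda$ has the boundary factor $\varphi_a(s_x)$ if $x-e_1\notin\Lambda$, the factor $r_a(s'_x)$ if $x+e_1\notin\Lambda$, and the factor $\one(\sigma_x=a)$ if it is bonded to a block outside $\Lambda$.

All terms are non-negative. When $Z_a(\Lambda)>0$, they define a probability measure $\mu_{a,\Lambda}$, which has the Gibbs conditional laws away from the boundary.

In \eqref{eq:Z} we write
\[
v=\one(\sigma_x=\sigma_y\ne*)+\tilde v,\qquad e^{t\Phi_x}=1+(e^{t\Phi_x}-1),
\]
and expand. Note that $|\tilde v|\le1$. A bond, or a translate $U+x$, is {\it active} if the second term is chosen. A block is {\it free} if it belongs to no active bond or translate.

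A free block has a label $b\in\{A,B\}$. Its content enters the other factors only through this label and its outgoing window. So the sum over its content gives the matrix $K_b$, which we expand as $\lambda_br_b\varphi_b+E_b$. The block is {\it plain} if the first term is chosen. All other blocks of $\Lambda$ are {\it excited}. Blocks outside $\Lambda$ count as plain with label $a$.

Two plain blocks that are bonded have the same label in every non-zero term. The same is true of two consecutive plain blocks in a row, since $\varphi_br_{b'}=\delta_{bb'}$. We use the following theorem of Kesten, in the general form proved in \cite{Ti13}: {\it if $\Gamma\subset\Z^d$ is finite and $*$-connected and $O$ is a connected component of its complement, then the set of sites of $O$ that are $*$-adjacent to $\Gamma$ is connected.} Apply it to a $*$-component $\Gamma$ of the excited set. It shows that the blocks of $O$ that are $*$-adjacent to $\Gamma$, which are all plain, have a common label.

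\begin{definition}[Contours]
A {\it contour} $\gamma$ consists of a non-empty finite $*$-connected set $\Gamma$, its support, and a label $b(O)\in\{A,B\}$ for each connected component $O$ of $\Gamma^c$. It is an {\it $a$-contour} if the infinite component has label $a$. The finite components are its {\it interiors}, and $V(\gamma)$ is their union with $\Gamma$. For an interior $O$, the set of its blocks that are not $*$-adjacent to $\Gamma$ is denoted by $O^\circ$. Two contours are {\it compatible} if their supports are at $\ell^\infty$-distance more than $1$.
\end{definition}

The {\it weight} $W(\gamma)$ is the sum of all terms of the above expansion in the volume $\Gamma$ in which every block is excited. The boundary factors are those of \eqref{eq:Z}, with $a$ replaced in each factor by the label of the relevant component of $\Gamma^c$. We set $W(\gamma)=0$ if two bonded blocks of $\Gamma^c$ have different labels. The weight is real, translation invariant, and continuous in $(z,t)$.

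A plain block with label $b$ acts on its neighbours exactly through the boundary factors with label $b$. Hence, once the excited set and the labels of the plain blocks are fixed, the sum factorizes into one factor $\lambda_b$ per plain block and one factor $W(\gamma)$ per contour.

Call a finite set {\it simple} if its complement is connected. Boxes and the sets $O^\circ$ are simple. If $\Lambda$ is simple and $\Gamma\subset\Lambda$, then $V(\gamma)\subset\Lambda$. Put $\Xi_a(\Lambda)=\lambda_a^{-|\Lambda|}Z_a(\Lambda)$. Fixing the outermost contours and summing over everything inside them, we obtain, for simple $\Lambda$,
\begin{equation}\label{eq:external}
\Xi_a(\Lambda)=\sum\ \prod_\gamma\Big[\lambda_a^{-|\Gamma|}\,W(\gamma)\prod_O\Big(\frac{\lambda_{b(O)}}{\lambda_a}\Big)^{|O|}\,\Xi_{b(O)}(O^\circ)\Big].
\end{equation}
The sum is over the families of compatible $a$-contours in $\Lambda$ with disjoint sets $V(\gamma)$, and $O$ runs over the interiors of $\gamma$.

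\subsection{The weight of a contour}

Let $F$ be a function of the contents in a set $\Delta\subset\Gamma$. Define $W_F(\gamma)$ like $W(\gamma)$, but with the factor $F$ inserted and with the blocks of $\Delta$ declared not to be free.

\begin{lemma}[Peierls bound]\label{lem:peierls}
There is $C_0=C_0(d)$ with the following property. Given $\varepsilon\in(0,1)$, one can choose $M$ so that, for all large $q$, all $\beta\ge\beta_0$ and $z\in I$, and all $t$ with $\|e^{t\Phi}-1\|_\infty\le\varepsilon^{|U|}$,
\[
|W(\gamma)|\le(C_0\varepsilon)^{|\Gamma|},\qquad |W_F(\gamma)|\le\|F\|_\infty\,\varepsilon^{-|\Delta|}\,(C_0\varepsilon)^{|\Gamma|}.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:peierls}.} The first bound is the case $\Delta=\emptyset$ of the second. Fix the labels of the blocks of $\Gamma$, the active bonds and the active translates. There are at most $C^{|\Gamma|}$ choices, and we consider only those with a non-zero contribution. We look for disjoint groups of blocks that carry a small matrix. Call {\it witness} any of the following.
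\begin{enumerate}
\item A free block of $\Gamma$. It carries a matrix $E_b$.
\item An active bond whose labels are neither $(A,A)$ nor $(B,B)$. There $\tilde v=v$, so it carries a matrix bounded entrywise by $Y$.
\item An active bond $\{x,y\}$ with labels $(b,b)$, $b\neq *$, together with the block $x-e_1$, provided that the latter is outside $\Gamma$, or is not free and has label $b$. There $|\tilde v|=1-v$. The witness carries $(\varphi_b\otimes\mathrm{id})X_b$ in the first case, and $(K_b\otimes\mathrm{id})X_b$ in the second.
\end{enumerate}
By Lemma \ref{lem:regular} and $K_b=\lambda_br_b\varphi_b+E_b$, the matrices of kinds 1 and 3 have norm at most $\varepsilon_1:=Ce^{-cM}$ for large $q$. By Lemma \ref{lem:bad}, those of kind 2 have norm at most $\varepsilon_2=o(1)$.

All bonds of a bad block are active, so every bad block belongs to a witness of kind 2. If $x$ has label $b$, then $x-e_1$ has label $b$ or is bad, because $G_A\cap G_B=\emptyset$. So, when the proviso in item 3 fails, $x-e_1$ belongs to a witness of kind 1 or 2. It follows that every block of $\Gamma$ that is outside $\Delta$ and outside the active translates is within $\ell^\infty$-distance $1$ of a witness. Let $n$ be the number of these blocks, and $n_*$ the number of bad blocks.

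Choose a maximal disjoint family of witnesses of kind 2, with $k_2$ members. Extend it to a maximal disjoint family of witnesses, with $k$ members. Since witnesses have bounded diameter, $k_2\ge c_1n_*$ and $k\ge c_1n$ for some $c_1=c_1(d)>0$.

Take absolute values. Bound $F$ by $\|F\|_\infty$, each active translate by $\varepsilon^{|U|}$, and every bond factor other than those of the chosen witnesses by $1$. The active translates cover at least $|\Gamma|-|\Delta|-n$ blocks.

What remains, read in order of increasing $x_1$, is a product of matrices. Each acts on one or two rows, and as the identity on the others. They are the matrices of the chosen witnesses, the boundary vectors, and one matrix for every other block of $\Gamma$. The latter has norm at most $C_M$ if the block is bad, and at most $C$ otherwise. The contribution is therefore at most
\[
\|F\|_\infty\,C^{|\Gamma|}\,\varepsilon^{|\Gamma|-|\Delta|-n}\ C_M^{\,n_*}\,\varepsilon_2^{\,k_2}\,\varepsilon_1^{\,k-k_2}.
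\]
Choose $M$ so that $\varepsilon_1^{c_1}\le\varepsilon$, and then $q$ so large that $C_M^{1/c_1}\varepsilon_2\le\varepsilon_1$. The product of the last three factors is then at most $\varepsilon_1^k\le\varepsilon^n$. \qed

\section{Convergent cluster expansion}\label{sec:cluster}

We use the theorem of Koteck\'y and Preiss \cite{KP86} in the following form. Suppose that the $a$-contours have real activities with $|\zeta(\gamma)|\le\delta^{|\Gamma|}$, where $\delta\le\delta_0(d)$. For any finite set of $a$-contours, the sum of $\prod\zeta(\gamma)$ over its compatible subfamilies is positive, and its logarithm is $\sum_\cC\zeta^T(\cC)$. Here $\cC$ runs over the {\it clusters} in the set, that is, the subsets whose incompatibility graph is connected. The coefficient $\zeta^T(\cC)$ is a continuous function of the activities of the members of $\cC$. With $\|\cC\|=\sum_{\gamma\in\cC}|\Gamma|$, we have for every block $x$
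\begin{equation}\label{eq:KP}
\sum_{\cC:\ x\in\bigcup_{\gamma\in\cC}V(\gamma)}|\zeta^T(\cC)|\,e^{\|\cC\|}\le C\delta .
\end{equation}
To get this form, note that at most $C^n$ contours have a support of size $n$ containing a given block, and take $C\delta|\Gamma|$ and $2|\Gamma|$ as the two auxiliary functions of \cite{KP86}. A cluster in \eqref{eq:KP} contains a block within distance $\|\cC\|$ of $x$, and the spare factor $e^{-\|\cC\|}$ controls the sum over this block.

Let $\delta=e^{1+3^{d+1}}C_0\,\varepsilon$. We fix $\varepsilon$ small, depending only on $d$, and take the other parameters as in Lemma \ref{lem:peierls}.

Define activities by induction on $|V(\gamma)|$. Let $\hat\Xi_a(\Lambda)$ be the sum of $\prod\zeta(\gamma)$ over the compatible families of $a$-contours with supports in $\Lambda$. For an $a$-contour, let $\zeta(\gamma)$ be the point of $[-\delta^{|\Gamma|},\delta^{|\Gamma|}]$ closest to
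\begin{equation}\label{eq:zeta}
\lambda_a^{-|\Gamma|}\,W(\gamma)\prod_O\Big(\frac{\lambda_{b(O)}}{\lambda_a}\Big)^{|O|}\ \frac{\hat\Xi_{b(O)}(O^\circ)}{\hat\Xi_a(O^\circ)} .
\end{equation}
The denominators are positive and involve only smaller contours. The activities are translation invariant and continuous in $(z,t)$.

\begin{theorem}[Cluster expansion at coexistence]\label{thm:cluster}
For every sufficiently small $|t|$ there is $z(t)\in I$ at which $\zeta(\gamma)$ equals \eqref{eq:zeta} for every contour, and $\Xi_a(\Lambda)=\hat\Xi_a(\Lambda)$ for both $a$ and every simple $\Lambda$. At $z(t)$, the factor that multiplies $W(\gamma)$ in \eqref{eq:zeta} is at most $e^{(1+3^{d+1})|\Gamma|}$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm:cluster}.} Let $\mathrm{supp}\,\cC$ be the union of the supports in $\cC$, and put
\[
\psi_a=\log\lambda_a+\sum_{\cC:\ 0\in\mathrm{supp}\,\cC}\frac{\zeta^T(\cC)}{|\mathrm{supp}\,\cC|},
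\]
where the clusters consist of $a$-contours. By \eqref{eq:KP}, $\psi_a$ is continuous in $z$ and $|\psi_a-\log\lambda_a|\le C\delta$. By \eqref{eq:lambda}, $\psi_A-\psi_B$ changes sign on $I$. Let $z(t)$ be one of its zeros.

A cluster whose support meets both $O^\circ$ and its complement also meets $O\setminus O^\circ$. Hence, by \eqref{eq:KP},
\[
\big|\log\hat\Xi_b(O^\circ)-(\psi_b-\log\lambda_b)\,|O^\circ|\big|\le C\delta\,|O\setminus O^\circ|,\qquad b\in\{A,B\}.
\]
At $z(t)$ the volume terms cancel in \eqref{eq:zeta}, so the factor belonging to $O$ is at most $e^{3|O\setminus O^\circ|}$. Since $\sum_O|O\setminus O^\circ|\le3^d|\Gamma|$ and $\lambda_a^{-1}\le e$, the last assertion follows. By Lemma \ref{lem:peierls} and the choice of $\delta$, the number \eqref{eq:zeta} lies in $[-\delta^{|\Gamma|},\delta^{|\Gamma|}]$, so it equals $\zeta(\gamma)$.

Now argue by induction on $|\Lambda|$. By the inductive hypothesis, the bracket in \eqref{eq:external} equals $\zeta(\gamma)\prod_O\hat\Xi_a(O^\circ)$. So \eqref{eq:external} is the decomposition of $\hat\Xi_a(\Lambda)$ according to its outermost contours. \qed

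\medskip

At $t=0$ nothing depends on $\Phi$, and we fix $z_c=z(0)$ once and for all. Since $z_c\in I$, it tends to $2$ as $q\to\infty$.

\section{Liquid-vapour coexistence}\label{sec:phases}

In this section we prove Theorem \ref{thm:main} and Lemma \ref{lem:tile}. The activity is $z(t)$ unless otherwise stated.

\subsection{The two phases}

Let $F$ depend on the contents in a box $\Delta$ of blocks, and let $\Lambda\supset\Delta$ be a box. Insert $F$ in \eqref{eq:Z} and expand, declaring the blocks of $\Delta$ not to be free. There is then a unique outermost contour $\gamma$ with $\Delta\subset V(\gamma)$. Either $\Delta\subset\Gamma$, or $\Delta\subset O^\circ$ for one of its interiors. In the first case, let $\zeta_F(\gamma)$ be \eqref{eq:zeta} with $W_F$ in place of $W$. In the second, let $\zeta_F(\gamma)=\zeta(\gamma)\,\mu_{b(O),O^\circ}(F)$. For all other contours put $\zeta_F(\gamma)=0$. In every case
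\begin{equation}\label{eq:zetaF}
|\zeta_F(\gamma)|\le\|F\|_\infty\,\varepsilon^{-|\Delta|}\,\delta^{|\Gamma|}.
\end{equation}
Let $\cN(\gamma)$ be the set of $a$-contours that are incompatible with $\gamma$ or have $\Gamma$ in an interior. The other outermost contours, together with the factors $\Xi_a(O^\circ)$, sum to the partition function of the $a$-contours in $\Lambda$ that are not in $\cN(\gamma)$. Dividing by $\Xi_a(\Lambda)$, we get
\begin{equation}\label{eq:obs}
\mu_{a,\Lambda}(F)=\sum_\gamma\zeta_F(\gamma)\,\exp\Big(-\sum_{\cC:\ \cC\cap\cN(\gamma)\ne\emptyset}\zeta^T(\cC)\Big),
\end{equation}
where all contours are $a$-contours in $\Lambda$. By \eqref{eq:KP}, the exponent is at most $C\delta|\Gamma|$ in absolute value.

By dominated convergence, $\mu_{a,\Lambda}$ has a limit $\mu_a^t$ as $\Lambda\nearrow\Z^d$, given by \eqref{eq:obs} without the restriction to $\Lambda$. It is a Gibbs measure of the perturbed model, and it is {\it block-periodic}, that is, invariant under translations by whole blocks. We set $\mu_a=\mu_a^0$. Dominated convergence also shows that
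\begin{equation}\label{eq:cont}
\mu_a^t(F)\to\mu_a(F)\qquad\text{if } t\to0\text{ and }z(t)\to z_c .
\end{equation}

\medskip

{\it Densities.} Let $N=|\eta_0|$ be the number of particles in the block $0$. Apply \eqref{eq:obs} to $F=\min(2,pN/\ell)$ and $\Delta=\{0\}$. By \eqref{eq:zetaF}, the contours with $|\Gamma|\ge2$ contribute $O(\varepsilon)$. For $\Gamma=\{0\}$ the block has label $a$, and \eqref{eq:doob} gives
\[
\zeta_F(\gamma)=\frac{\mathbb E\big[F\,\one(s,s'\in G_a)\big]}{\pi_a(G_a)}+O(\varepsilon)=\frac p{m_a}+O(\varepsilon)+o(1).
\]
The expectation refers to the stationary $a$-process, for which $F=pN/\ell$. The first error term accounts for a possible active translate of $U$.

In general $F=pN/\ell$ unless the block contains a conflict. By the Gibbs property, this has probability at most $C\ell^2e^{-\beta}$ for small $|t|$. So, for small $\varepsilon$, large $q$, and after increasing $\beta_0$, \eqref{eq:means} shows that the mean densities $\mu_a^t(N)/\ell$ satisfy \eqref{eq:dens} for all small $|t|$.

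\medskip

{\it Decay of correlations.} Let $F,F'$ depend on boxes $\Delta,\Delta'$ at a large distance $n$, measured in blocks. Expand $\mu_a(FF')$ in the same way. If one outermost contour has both boxes in $V(\gamma)$, then $|\Gamma|\ge n$. The bound \eqref{eq:zetaF} holds for $FF'$ and $\Delta\cup\Delta'$, so these terms sum to at most $C_{F,F'}e^{-cn}$.

The other terms are indexed by two outermost contours $\gamma,\gamma'$. They have the form \eqref{eq:obs}, with $\zeta_F(\gamma)\zeta_{F'}(\gamma')$ and $\cN(\gamma)\cup\cN(\gamma')$. The product $\mu_a(F)\mu_a(F')$ is also a sum over pairs $\gamma,\gamma'$. In both sums, the pairs with $\max(|\Gamma|,|\Gamma'|)>n/10$ contribute at most $C_{F,F'}e^{-cn}$.

The remaining pairs are the same in the two sums. For such a pair, the exponents differ by the clusters that meet both $\cN(\gamma)$ and $\cN(\gamma')$. These have $\|\cC\|\ge n/2$, so by \eqref{eq:KP} they sum to at most $C\delta|\Gamma|e^{-n/2}$. Altogether,
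\begin{equation}\label{eq:decay}
|\mu_a(FF')-\mu_a(F)\mu_a(F')|\le C_{F,F'}\,e^{-cn},
\end{equation}
where $C_{F,F'}$ depends only on the sup norms and the sizes of the boxes. In particular, $\mu_A$ and $\mu_B$ are ergodic under every subgroup of finite index of the block translations. Having different densities, they are mutually singular.

\subsection{Absence of symmetry breaking}

Put $h=\log(z/z_c)$, and let $\Pi(t,h)$ be the pressure per block of the perturbed model. Every block-periodic Gibbs measure $\mu$ at $(t,h)$ satisfies the tangent inequality
\begin{equation}\label{eq:tangent}
\Pi(t',h')-\Pi(t,h)\ge(t'-t)\,\mu(\Phi)+(h'-h)\,\mu(N).
\end{equation}
To see this, apply Jensen's inequality to the ratio of the two partition functions in a large box with a given boundary condition, and average the boundary condition with $\mu$. The pressure is approached uniformly in the boundary condition, because the interaction has finite range, the pair potential is repulsive, and a boundary layer can always be left empty.

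For $t=t'=0$, \eqref{eq:tangent} shows that the pressure has two different tangents at $z_c$. This completes the proof of item 2.

Let $\mu$ be any block-periodic Gibbs measure at $(0,0)$, and let $h(t)=\log(z(t)/z_c)$. Using \eqref{eq:tangent} in both directions, we find
\begin{equation}\label{eq:sandwich}
t\,\mu(\Phi)+h(t)\,\mu(N)\le t\,\mu_a^t(\Phi)+h(t)\,\mu_a^t(N),\qquad a\in\{A,B\}.
\end{equation}
Take $\mu=\mu_A$ with $a=B$, and then $\mu=\mu_B$ with $a=A$. Because of the gap between the densities, this gives $h(t)=O(|t|)$. So \eqref{eq:cont} applies.

Let $t\downarrow0$ along a sequence on which $h(t)/t$ has a limit $\kappa$. From \eqref{eq:sandwich},
\[
\mu(\Phi+\kappa N)\le\mu_a(\Phi+\kappa N)
\]
for every $\mu$ and both $a$. In particular $\mu_A(\Phi+\kappa N)=\mu_B(\Phi+\kappa N)$, and this equation determines $\kappa$. A sequence $t\uparrow0$ gives the reverse inequality, and therefore the same $\kappa$. Hence
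\[
\mu(\Phi+\kappa N)=\mu_A(\Phi+\kappa N)=\mu_B(\Phi+\kappa N).
\]
Define $\alpha\in\mathbb R$ by $\mu(N)=\alpha\mu_A(N)+(1-\alpha)\mu_B(N)$. Then $\mu(\Phi)=\alpha\mu_A(\Phi)+(1-\alpha)\mu_B(\Phi)$. The local function $\Phi$ is arbitrary and $\alpha$ does not depend on it, so $\mu=\alpha\mu_A+(1-\alpha)\mu_B$. Mutual singularity forces $\alpha\in[0,1]$.

If $\mu$ is a Gibbs measure of any other period, the average of its finitely many block translates is block-periodic. Thus $\mu$ is absolutely continuous with respect to $\mu_A+\mu_B$. Its Radon-Nikodym derivative is invariant under a subgroup of finite index, and so is constant $\mu_a$-almost surely for each $a$. This proves item 4.

Finally, apply to $\mu_a$ any translation, or any linear automorphism preserving $S$. The image is a periodic Gibbs measure with the same mean density. By item 4 it equals $\mu_a$. This proves item 1. Item 3 now follows from \eqref{eq:decay}, and Theorem \ref{thm:main} is proved. \qed

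\subsection{Construction of the tile}

\noindent{\bf Proof of Lemma \ref{lem:tile}.} It suffices to find a set $T_0\subset[0,R]$ with $0\in T_0$ and $|T_0|\le p^{3/4}$, whose set of positive differences is exactly $[1,R]\setminus D$. Then
\[
T=(T_0\times\{0\})\cup\{e_2,\dots,e_d\}
\]
has a difference set that satisfies Definition \ref{def:S}.

We add points one or two at a time, never creating a difference in $D$. Note that $|D|\le C\log^2p$. Let $k=2\lfloor p^{2/3}\rfloor$, and start with $T_0=[0,k]\cup\{R\}$. Its positive differences form the set $[1,k]\cup[R-k,R]$, which avoids $D$ by the choice of $R$.

In a first stage, let $j\in[1,R]$ be the least missing difference at distance more than $k$ from $D$. Then $k<j<R-k$. Add a point $x\in[j+k/2,j+k]$. Its differences with $[0,k]$ avoid $D$ and cover $[j,j+k/2]$. This stage therefore ends after at most $2R/k$ steps. At each step, the points of $T_0\setminus[0,k]$ rule out at most $2|D|(2R/k+1)<k/2$ values of $x$, so a choice is available.

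In a second stage we treat the missing differences $j\notin D$ that remain. They are within distance $k$ of $D$. So there are at most $2k|D|$ of them, and each satisfies $j\le R-p/10+k$. For each, add two points $x$ and $x+j$, with $x\in[0,R-j]$. Throughout, $|T_0|\le Cp^{2/3}\log^2p$. The points already present rule out at most $4|T_0||D|<p/10-k$ values of $x$, so a choice is again available. The final set has the required properties. \qed

\end{document}
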